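\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bF}{\mathbf F}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}

\begin{document}

\title{The Optimal Solvability Condition for Convex Mean-Field Games}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study mean-field games with affine dynamics and convex costs of quadratic growth. Carmona and Delarue solved the associated McKean-Vlasov forward-backward system under a weak mean-reverting condition on the costs at Dirac masses. We identify, in every dimension and over any horizon, the weakest condition on the coefficients at Dirac masses which guarantees existence. These coefficients define a deterministic boundary value problem. When the gradients of the costs are Lipschitz, this problem has a shooting map $S:\RR^d\to\RR^d$, and all the games which share these coefficients are solvable, for all volatilities and initial laws, if and only if every bounded continuous perturbation of $S$ has a zero. This is a condition on Brouwer degrees. Under the weaker regularity used by Carmona and Delarue, the corresponding equivalence holds in the absence of resonance. We also show that the solutions yield approximate Nash equilibriums, at the square of the usual rate in the Lipschitz case.
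\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Mean-field games were introduced by Lasry and Lions \cite{LL} and by Huang, Malham\'e and Caines \cite{HMC} to describe symmetric games with many players. In \cite{CD}, Carmona and Delarue used the stochastic maximum principle to turn the search for an equilibrium into a forward-backward stochastic differential equation (FBSDE) of McKean-Vlasov type. Their main result \cite[Theorem 2]{CD} solves this equation over any horizon, for affine dynamics, convex costs of quadratic growth and possibly degenerate noise. Apart from convexity and regularity, it imposes three restrictions. The mean-field term of the drift is bounded. The running cost satisfies $|\partial_\alpha f(t,x,\mu,0)|\le c$, which is their condition (A.6). Finally, the running and terminal costs satisfy the \emph{weak mean-reverting} condition (A.7):
\begin{equation}
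\label{eq:A7}
\langle x,\partial_xf(t,0,\delta_x,0)\rangle\ge-c(1+|x|),\qquad
\langle x,\partial_xg(0,\delta_x)\rangle\ge-c(1+|x|).
\end{equation}
Some restriction is needed, because a linear-quadratic game may have no equilibrium \cite{Lacker}. However, as observed in \cite[Remark 3]{CD}, condition \eqref{eq:A7} is not optimal even for scalar linear-quadratic models.

The treatment of convex games in the monograph \cite[Chapter 4]{CD1} retains \eqref{eq:A7}. Lacker \cite{Lacker} needs no convexity in the state, but costs which are quadratic in the control must then be subquadratic in the state. The recent results of Horst and Sato \cite{HS} concern non-degenerate noise and costs which are bounded in the state. Quadratic growth is allowed under monotonicity or smallness conditions, which also give uniqueness; see \cite{Ahuja,MM,GM,BHTY}. Sharper information is available when the equilibrium problem closes on finitely many moments, as it does in linear-quadratic games \cite{BSYY,CDL}; see also \cite{LLS}.

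Our aim is to find the optimal substitute for the three restrictions. Note that \eqref{eq:A7} only involves the coefficients at Dirac masses. These define a boundary value problem for an ordinary differential equation, which we call the \emph{skeleton} of the game. In general the mean of an equilibrium solves no closed equation. We show nevertheless that a degree condition on the skeleton implies existence. Conversely, if the condition fails, existence can be destroyed without changing any coefficient at any Dirac mass. For games with Lipschitz gradients, this equivalence holds with no further hypothesis (Theorem \ref{th:lip}). Under the exact regularity of \cite{CD}, it holds for non-resonant skeletons (Theorem \ref{th:gen}). Corollary \ref{co:explicit} gives explicit sufficient conditions. They contain the theorem of \cite{CD}, require none of its three restrictions, and close the gap noted there.

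The existence proof builds on two ideas of \cite{CD}: convexity makes the FBSDE value function Lipschitz, and the mean and the variance of the state should be estimated separately. In Section \ref{se:notation} we deduce from the first that the \emph{centered} optimal state stays in a fixed compact set of laws, whatever the population does. In Section \ref{se:main}, the matching problem then becomes a lower order perturbation of the skeleton. The converse is proved in Section \ref{se:converse} with a population made of two groups. One group follows the skeleton. The other is placed far away, and its final position reveals the adjoint variable of the first to the terminal cost. Section \ref{se:nash} deals with games with finitely many players.

The topological tools are classical, and we refer to \cite{Deimling} for the Brouwer and Leray-Schauder degrees. Solvability under perturbations was studied by Furi, Martelli and Vignoli \cite{FMV}. Its link with the extension of maps into spheres is used on compact domains by Franek and Kr\v c\'al \cite{FK}. The non-compact form of Hopf's extension theorem which we need is proved in the appendix.

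\section{\textbf{Notation and Standing Assumptions}}
\label{se:notation}

We write $\cP_2$ for the probability measures on $\RR^d$ with a finite second moment, equipped with the Wasserstein distance $W_2$. The mean of $\mu$ is $\overline\mu$, and $M_2(\mu)=W_2(\mu,\delta_0)$. For functions on $[0,T]$, $\|\cdot\|$ is the supremum norm and $\|\cdot\|_2$ the $L^2$ norm. Transposition is denoted by $\dagger$. Constants $C$ may change from line to line.

\subsection{The Class of Games}
The horizon $T>0$ and the dimension $d$ are fixed. A \emph{game} is a triple $\cG=(b,f,g)$ of Borel functions: a drift
$$
b(t,x,\mu,\alpha)=b_0(t,\mu)+b_1(t)x+b_2(t)\alpha,
$$
a running cost $f(t,x,\mu,\alpha)$ and a terminal cost $g(x,\mu)$. Here $x\in\RR^d$, $\mu\in\cP_2$, and $\alpha\in\RR^k$ for some $k$. We put $w=(x,\alpha)$ and $\partial f=(\partial_xf,\partial_\alpha f)$, and we require the following for some $\lambda,c_L>0$.

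\vskip 2pt\noindent
\textbf{(H.1)} The functions $b_0(\cdot,\delta_0)$, $b_1$ and $b_2$ are bounded by $c_L$, and $b_0$ is $c_L$-Lipschitz in $\mu$.

\vskip 2pt\noindent
\textbf{(H.2)} The functions $f-\lambda|\alpha|^2$ and $g$ are convex and differentiable in $w$, and $\partial f$ and $\partial_xg$ are $c_L$-Lipschitz in $w$.

\vskip 2pt\noindent
\textbf{(H.3)} We have $|f(t,0,\delta_0,0)|\le c_L$, and the increments of $f(t,\cdot)$ and $g$ between $(w,\mu)$ and $(w',\mu')$ are bounded by
$$
c_L\bigl[1+|w|+|w'|+M_2(\mu)+M_2(\mu')\bigr]\bigl[|w-w'|+W_2(\mu,\mu')\bigr].
$$

These are the assumptions (A.1--5) of \cite{CD}, without the boundedness of $b_0$. We call the game \emph{Lipschitz} if, in addition, $\partial f$ and $\partial_xg$ are Lipschitz in $\mu$, uniformly in the other variables.

In any game, (H.3) shows that the gradients grow at most linearly in $|w|+M_2(\mu)$. Moreover, with $R=1+|w|+M_2(\mu)+M_2(\mu')$,
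\begin{equation}
\label{eq:holder}
|\partial f(t,x,\mu,\alpha)-\partial f(t,x,\mu',\alpha)|\le C\sqrt{R\,W_2(\mu,\mu')},
\end{equation}
and likewise for $\partial_xg$. Indeed, let $s=\sqrt{RW_2(\mu,\mu')}\le R$, and let $\varphi$ be the difference of the costs at $\mu$ and $\mu'$. Then $|\varphi|\le4c_Ls^2$ on the ball of radius $s$ around $w$. Since $\nabla\varphi$ is $2c_L$-Lipschitz, Taylor's formula gives $s|\nabla\varphi(w)|\le9c_Ls^2$.

\subsection{The Hamiltonian System}
The minimizer $\hat\alpha=\hat\alpha(t,x,\mu,y)$ of the Hamiltonian $\langle b,y\rangle+f$ is the unique solution of
\begin{equation}
\label{eq:foc}
b_2^\dagger(t)y+\partial_\alpha f(t,x,\mu,\hat\alpha)=0.
\end{equation}
For $z=(x,y)\in\RR^{2d}$ we set
$$
\bF(t,z,\mu)=\bigl(b(t,x,\mu,\hat\alpha),\,-b_1^\dagger(t)y-\partial_xf(t,x,\mu,\hat\alpha)\bigr).
$$
Since $\partial_\alpha f$ is strongly monotone in $\alpha$, both $\hat\alpha$ and $\bF$ are Lipschitz in $z$, grow at most linearly, and satisfy \eqref{eq:holder} with $|z|$ in place of $|w|$. In a Lipschitz game they are Lipschitz in $\mu$.

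Let $W$ be a finite dimensional Brownian motion, $\sigma$ a constant matrix, and $\xi$ a square integrable $\RR^d$-valued variable independent of $W$. We use the augmented filtration of $(\xi,W)$. The mean-field FBSDE is
\begin{equation}
\label{eq:fbsde}
\begin{split}
&d(X_t,Y_t)=\bF(t,X_t,Y_t,\PP_{X_t})\,dt+(\sigma\,dW_t,\,Z_t\,dW_t),\\
&X_0=\xi,\qquad Y_T=\partial_xg(X_T,\PP_{X_T}).
\end{split}
\end{equation}
The game is \emph{solvable for $(\sigma,\xi)$} if \eqref{eq:fbsde} has an adapted solution with $\EE[\|X\|^2+\|Y\|^2+\|Z\|_2^2]<\infty$.

\subsection{Frozen Flows of Measures}
Given a continuous flow $\mu:[0,T]\to\cP_2$, the \emph{frozen} system is \eqref{eq:fbsde} with $\mu_t$ in place of $\PP_{X_t}$. The next result is essentially \cite[Lemma 2]{CD}. We give a proof because the dependence of the constant matters here.

\begin{lemma}
\label{le:frozen}
The frozen system has a unique solution $(X^\mu,Y^\mu,Z^\mu)$. The map $\mu\mapsto(X^\mu,Y^\mu)$ is continuous from $\mathcal C([0,T];\cP_2)$ into $L^2(\Omega;\mathcal C([0,T];\RR^{2d}))$. Moreover, $Y^\mu_t=u^\mu(t,X^\mu_t)$ for a continuous function $u^\mu$ which is Lipschitz in $x$. Its Lipschitz constant depends only on $T$, $\lambda$, the bounds on $b_1,b_2$, and the Lipschitz constants in (H.2).
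\end{lemma}

\begin{proof}
Start at any time $t_0$ from a square integrable state. The expected cost $\EE[g+\int_{t_0}^Tf\,dt]$ is a strongly convex, continuous and G\^ateaux differentiable function on the Hilbert space of square integrable progressively measurable controls. Its gradient is $b_2^\dagger Y+\partial_\alpha f$, where $Y$ solves the linear adjoint equation. It has exactly one critical point, so the frozen system has exactly one solution. The norm of the optimal control is at most $(2\lambda)^{-1}$ times the norm of the gradient at the null control.

Let $\Delta$ denote differences between two solutions, with flows $\mu,\mu'$ and possibly different initial states. By It\^o's formula and \eqref{eq:foc},
\begin{equation}
\label{eq:dual}
\begin{split}
&\EE\langle\Delta X_T,\Delta Y_T\rangle-\EE\langle\Delta X_{t_0},\Delta Y_{t_0}\rangle\\
&\qquad=\EE\int_{t_0}^T\bigl[\langle\Delta b_0,\Delta Y_t\rangle-\langle(\Delta X_t,\Delta\alpha_t),\Delta\partial f\rangle\bigr]dt.
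\end{split}
\end{equation}
Put $\tau^2=\EE\|\Delta\alpha\|_2^2$. Let $\epsilon$ be the sum of the $L^2$ norms of $\Delta X_{t_0}$ and of the changes in $b_0$, $\partial f$ and $\partial_xg$ caused by replacing $\mu$ by $\mu'$ along the first solution. The linear equations for $\Delta X$ and $\Delta Y$ give $\EE[\|\Delta X\|^2+\|\Delta Y\|^2]\le C(\tau+\epsilon)^2$. By \eqref{eq:dual} and (H.2), $2\lambda\tau^2\le C\epsilon(\tau+\epsilon)$. Hence
\begin{equation}
\label{eq:stab}
\EE\bigl[\|\Delta X\|^2+\|\Delta Y\|^2\bigr]\le C\epsilon^2,
\end{equation}
where $C$ depends only on the quantities listed in the statement. With \eqref{eq:holder}, this gives continuity in $\mu$.

The solution started from $x$ at time $t$ is adapted to the increments of $W$ after $t$. Thus $u^\mu(t,x)=Y^{t,x}_t$ is deterministic, and it is Lipschitz in $x$ by \eqref{eq:stab}. By uniqueness, $Y_t=u^\mu(t,X_t)$ if the state at time $t$ takes finitely many values, and \eqref{eq:stab} extends this to all states. Finally, for $s\ge t$,
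$$
|u^\mu(t,x)-u^\mu(s,x)|\le|\EE[Y^{t,x}_t-Y^{t,x}_s]|+C\,\EE|X^{t,x}_s-x|=O(\sqrt{s-t}),
$$
which gives continuity in time.
\end{proof}

In particular, every solution of \eqref{eq:fbsde} has the properties listed in \cite[Theorem 2]{CD}: $Y_t=u(t,X_t)$ with $u$ Lipschitz and of linear growth in $x$, and $\EE\|X\|^q<\infty$ whenever $\xi\in L^q$. So only existence is at issue.

Write $\tilde X^\mu_t=X^\mu_t-\EE X^\mu_t$ and $\tilde Y^\mu_t=Y^\mu_t-\EE Y^\mu_t$.

\begin{lemma}
\label{le:center}
There are a constant $\rho$ and a convex compact set $\cQ$ of centered laws in $\cP_2(\mathcal C([0,T];\RR^d))$ such that, for all flows $\mu$, all $\nu\in\cQ$ and all $t$,
$$
\PP_{\tilde X^\mu}\in\cQ,\qquad \EE\bigl[|\tilde X^\mu_t|^2+|\tilde Y^\mu_t|^2\bigr]\le\rho^2,\qquad M_2(\nu_t)\le\rho.
$$
\end{lemma}

\begin{proof}
By Lemma \ref{le:frozen}, $dX^\mu_t=B(t,X^\mu_t)dt+\sigma dW_t$, where $B$ is $C$-Lipschitz in $x$ and $C$ is independent of $\mu$. Therefore
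$$
|B(t,X^\mu_t)-\EE B(t,X^\mu_t)|\le C\bigl(|\tilde X^\mu_t|+\EE|\tilde X^\mu_t|\bigr).
$$
Apply Gronwall's lemma, first in expectation and then pathwise. The supremum and the Lipschitz constant of the path $\tilde X^\mu-\sigma W$ are bounded by $C(1+|\xi|+\|W\|)$, a square integrable variable which does not depend on $\mu$. So the laws of the $\tilde X^\mu$ are tight and integrate $\|\cdot\|^2$ uniformly. These properties and the moment bound pass to their closed convex hull $\cQ$, which is therefore compact. The bound on $\tilde Y^\mu$ follows from the Lipschitz property of $u^\mu$.
\end{proof}

\section{\textbf{The Mean-Field FBSDE and its Skeleton}}
\label{se:main}

\subsection{Definitions and Main Results}
Two games are \emph{equivalent} if their coefficients $b,f,g$ coincide whenever $\mu$ is a Dirac mass. Put
$$
F(t,x,y)=\bF(t,x,y,\delta_x),\qquad G(x)=\partial_xg(x,\delta_x).
$$
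The \emph{skeleton} of the game is the following problem for a path $z=(x,y)$:
\begin{equation}
\label{eq:skel}
\dot z_t=F(t,z_t),\qquad x_0=0,\qquad y_T=G(x_T).
\end{equation}
It involves neither $\sigma$ nor $\xi$, and equivalent games have the same skeleton. Suppose that $F$ and $G$ are locally Lipschitz, uniformly in $t$. Let $z(\eta)$ solve the differential equation with $z_0=(0,\eta)$, and define the \emph{shooting map}
$$
S(\eta)=y_T(\eta)-G(x_T(\eta)),\qquad\eta\in\RR^d.
$$
For a Lipschitz game, $F$, $G$ and $S$ are globally Lipschitz.

\begin{definition}
A continuous map $S$ of a Euclidean space into itself is \emph{essential} if, for every $K>0$, there is a bounded open set $U$ such that $|S|\ge K$ on $\partial U$ and $\deg(S,U,0)\ne0$.
\end{definition}

A proper map is essential exactly when its degree on large balls is not zero. To see the ``only if'' part, take $K$ larger than the maximum of $|S|$ on a ball containing all the zeros. Then $U$ either contains this ball or is disjoint from it.

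\begin{theorem}
\label{th:lip}
Let $\cG$ be a Lipschitz game with shooting map $S$. Fix any matrix $\sigma_\star\ne0$ and any $x_\star\in\RR^d$. The following are equivalent:
\begin{enumerate}
\item[(i)] $S$ is essential;
\item[(ii)] the equation $S(\eta)=h(\eta)$ has a solution for every bounded continuous $h:\RR^d\to\RR^d$;
\item[(iii)] every Lipschitz game equivalent to $\cG$ is solvable for every $(\sigma,\xi)$;
\item[(iv)] every Lipschitz game with shooting map $S$ is solvable for $(\sigma_\star,x_\star)$.
\end{enumerate}
\end{theorem}

For a general game, $F$ is only H\"older continuous, and we work in $\cZ=\mathcal C([0,T];\RR^{2d})$. The solutions of \eqref{eq:skel} are the fixed points of the completely continuous map
$$
\cK(z)_t=\bigl(0,\,y_0-y_T+G(x_T)\bigr)+\int_0^tF(s,z_s)\,ds.
$$
The \emph{defect} of a Lipschitz path is
$$
\fd(z)=|x_0|+|y_T-G(x_T)|+\operatorname*{ess\,sup}_t|\dot z_t-F(t,z_t)|,
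$$
and $\fd(z)=\infty$ for other paths.

\begin{definition}
A game is \emph{non-resonant} if $\fd(z)/\|z\|^{1/2}\to\infty$ as $\|z\|\to\infty$. Its \emph{index} is then the Leray-Schauder degree of $I-\cK$ on large balls of $\cZ$.
\end{definition}

\begin{theorem}
\label{th:gen}
Let $\cG$ be a non-resonant game. All the games equivalent to $\cG$ are solvable for every $(\sigma,\xi)$ if and only if the index of $\cG$ is not zero.
\end{theorem}

\begin{corollary}
\label{co:explicit}
A game is solvable for every $(\sigma,\xi)$ in each of the following cases.

(a) There are $\gamma>0$ and a bounded measurable $\beta:[0,T]\to\RR$ such that, for each $\epsilon>0$, there is $C_\epsilon$ for which
\begin{equation*}
\begin{split}
|b_0(t,\delta_x)-\beta(t)x|&\le\epsilon|x|+C_\epsilon,\\
\langle(x,\alpha),\partial f(t,x,\delta_x,\alpha)\rangle&\ge\gamma|\alpha|^2-\epsilon|x|^2-C_\epsilon,\\
\langle x,\partial_xg(x,\delta_x)\rangle&\ge-\epsilon|x|^2-C_\epsilon.
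\end{split}
\end{equation*}

(b) At infinity, $F=F_\infty+o(|z|)$ uniformly in $t$, and $G=G_\infty+o(|x|)$, where $F_\infty(t,\cdot)$ and $G_\infty$ are continuous, odd and positively homogeneous of degree one, and problem \eqref{eq:skel} for $(F_\infty,G_\infty)$ has only the zero solution.
\end{corollary}

\begin{remark}
Case (a) contains \cite[Theorem 2]{CD}. Indeed, convexity gives
$$
\langle(x,\alpha),\partial f(t,x,\delta_x,\alpha)\rangle\ge2\lambda|\alpha|^2+\langle(x,\alpha),\partial f(t,0,\delta_x,0)\rangle,
$$
and a similar inequality for $g$. So (A.6), \eqref{eq:A7} and the boundedness of $b_0$ imply (a) with $\beta=0$ and $\gamma=\lambda$.

Now take the model of \cite[Remark 3]{CD}, in which $b_0=b_0(t)\overline\mu$, $g=\frac12|qx+\bar q\,\overline\mu|^2$ and $f=\frac12|m(t)x+\bar m(t)\overline\mu|^2+\frac12|n(t)\alpha|^2$. For $d=1$, condition (a) reads $q(q+\bar q)\ge0$ and $m(m+\bar m)\ge0$. These are the conditions of \cite{CDL}, whereas \eqref{eq:A7} requires $q\bar q\ge0$ and $m\bar m\ge0$. In any dimension, $S$ is linear for this model, so it is essential exactly when it is invertible.
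\end{remark}

\begin{remark}
\label{rem:example}
Every Lipschitz map $S$ is a shooting map. Take
\begin{equation}
\label{eq:model}
b=\alpha,\quad f=\tfrac12|\alpha|^2,\quad g=\langle x,\Gamma(\mu)\rangle,\quad\Gamma(\mu)=-\overline\mu/T-S(-\overline\mu/T).
\end{equation}
Then $z_t(\eta)=(-t\eta,\eta)$, and the claim follows. The map $S(\eta)=\eta\sin\log(1+|\eta|)$ is essential although its zeros are unbounded, so Theorem \ref{th:lip} gives existence in cases where no a priori bound holds. In the plane, the map $S(re^{i\theta})=re^{i\pi\sin\theta}$ is onto, so that the noiseless game \eqref{eq:model} is solvable from every initial point. But this map is proper with degree zero, and is not essential.
\end{remark}

\subsection{The Matching Problem as a Perturbation of the Skeleton}
Let $\omega(r)=\sqrt{1+r}$. If the game is Lipschitz, we may instead take $\omega=1$.

\begin{proposition}
\label{pr:exist}
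Given $\cG$, $\sigma$ and $\xi$, there is a constant $K_0$ with the following property. If $O\subset\cZ$ is a bounded open set such that $\fd(z)>K_0\,\omega(\|z\|)$ on $\partial O$ and $\deg(I-\cK,O,0)\ne0$, then $\cG$ is solvable for $(\sigma,\xi)$.
\end{proposition}

\begin{proof}
\textit{First Step.} To $z=(x,y)\in\cZ$ and $\nu\in\cQ$ we associate the flow $\mu$, where $\mu_t$ is the translate of $\nu_t$ by $x_t$. Define $\cN(z,\nu)=\PP_{\tilde X^\mu}\in\cQ$ and
\begin{equation*}
\begin{split}
\cT(z,\nu)_t&=\Bigl(\EE\xi,\;y_0-y_T+\EE\,\partial_xg(x_T+\tilde X^\mu_T,\mu_T)\Bigr)\\
&\qquad+\int_0^t\EE\,\bF\bigl(s,x_s+\tilde X^\mu_s,y_s+\tilde Y^\mu_s,\mu_s\bigr)ds.
\end{split}
\end{equation*}
Both maps are continuous by Lemma \ref{le:frozen}. For bounded $z$, the paths $\cT(z,\nu)$ are uniformly bounded and uniformly Lipschitz.

By Lemma \ref{le:center}, $W_2(\mu_t,\delta_{x_t})\le\rho$, and the centered variables have $L^2$ norms at most $\rho$. By \eqref{eq:holder}, or by the Lipschitz property, the last two expectations in $\cT$ thus differ from $G(x_T)$ and $F(s,z_s)$ by at most $C\omega(\|z\|)$. So there is $K_0$ such that, for all $\theta\in[0,1]$ and $\nu\in\cQ$,
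\begin{equation}
\label{eq:defect}
z=\theta\,\cT(z,\nu)+(1-\theta)\cK(z)\quad\Longrightarrow\quad\fd(z)\le K_0\,\omega(\|z\|).
\end{equation}

\textit{Second Step.} Let $\mathcal B$ be the dual of the space of bounded Lipschitz functions on $\mathcal C([0,T];\RR^d)$. The compact convex set $\cQ$ embeds affinely and homeomorphically in the closed unit ball of $\mathcal B$. By Dugundji's extension theorem, there is a continuous retraction $\varpi:\mathcal B\to\cQ$. Let $B$ be the open ball of radius $2$ in $\mathcal B$, and consider on the closure of $O\times B$ the compact homotopy
$$
\Psi_\theta(z,\nu)=\bigl(\theta\,\cT(z,\varpi\nu)+(1-\theta)\cK(z),\;\theta\,\cN(z,\varpi\nu)\bigr).
$$
By \eqref{eq:defect}, it has no fixed point on the boundary. Since $\Psi_0=(\cK,0)$,
$$
\deg(I-\Psi_1,O\times B,0)=\deg(I-\cK,O,0)\ne0.
$$
Hence some $(z,\nu)\in O\times\cQ$ satisfies $z=\cT(z,\nu)$ and $\nu=\PP_{\tilde X^\mu}$.

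\textit{Third Step.} It remains to show that $x_t=\EE X^\mu_t$, for then $\PP_{X^\mu_t}=\mu_t$. Let $\Delta$ denote differences between quantities evaluated at $(x+\tilde X^\mu,y+\tilde Y^\mu)$ and at $(X^\mu,Y^\mu)$, with the same flow $\mu$. The pair $(\Delta X,\Delta Y)=z-\EE(X^\mu,Y^\mu)$ is deterministic. Its time derivative is $\EE\,\Delta\bF$, and it satisfies $\Delta X_0=0$ and $\Delta Y_T=\EE\,\Delta\partial_xg$. Since deterministic factors can be moved inside expectations, \eqref{eq:foc} and (H.2) give
$$
0\le\langle\Delta X_T,\Delta Y_T\rangle=-\EE\int_0^T\langle(\Delta X_t,\Delta\hat\alpha_t),\Delta\partial f\rangle\,dt\le-2\lambda\,\EE\|\Delta\hat\alpha\|_2^2.
$$
Thus $\Delta\hat\alpha=0$. Then $\frac d{dt}\Delta X=b_1\Delta X$, and $\Delta X=0$.
\end{proof}

The next lemma is an instance of the classical relatedness principle \cite{KZ}.

\begin{lemma}
\label{le:related}
Assume that $F$ and $G$ are locally Lipschitz, uniformly in $t$. Let $U\subset\RR^d$ be bounded and open, with $S\ne0$ on $\partial U$. For all large $R$, the set $O=\{z\in\cZ:y_0\in U,\ \|z\|<R\}$ satisfies $\deg(I-\cK,O,0)=\deg(S,U,0)$.
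\end{lemma}

\begin{proof}
In the definition of $\cK$, first deform $y_T-G(x_T)$ linearly into $S(y_0)$. Then multiply the integral by a parameter going from $1$ to $0$. A fixed point of the first homotopy equals $z(y_0)$, so fixed points of both homotopies satisfy $S(y_0)=0$. Those with $y_0\in\overline U$ are bounded by Gronwall's lemma. Hence none lies on $\partial O$ if $R$ is large. The final map sends $z$ to the constant path $(0,y_0-S(y_0))$, and the reduction property of the degree gives the result.
\end{proof}

\subsection{Proof of the Existence Statements}
For a non-resonant game of non-zero index, Proposition \ref{pr:exist} applies with $O$ a large ball. Non-resonance and the index depend only on the skeleton, so this proves the ``if'' part of Theorem \ref{th:gen}.

Now consider any Lipschitz game whose shooting map $S$ is essential, and take $\omega=1$. If $\fd(z)\le K_0$, Gronwall's lemma gives $\|z-z(y_0)\|\le CK_0$ and then $|S(y_0)|\le CK_0$. Choose $U$ with $|S|>CK_0$ on $\partial U$ and $\deg(S,U,0)\ne0$. For $R$ large, the set $O$ of Lemma \ref{le:related} satisfies the hypotheses of Proposition \ref{pr:exist}. So (i) implies (iii) and (iv) in Theorem \ref{th:lip}. It also implies (ii): use the homotopy $S-\theta h$ on a set $U$ corresponding to $K>\sup|h|$. \hfill$\Box$

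\subsection{Proof of Corollary \ref{co:explicit}}
(a) Let $z$ be a Lipschitz path, $\fd=\fd(z)$ and $a_t=\hat\alpha(t,x_t,\delta_{x_t},y_t)$. Gronwall's lemma, applied forward to $x$ and then backward to $y$, gives $\|z\|\le C(1+\|a\|_2+\fd)$. By \eqref{eq:foc},
\begin{equation*}
\begin{split}
\Bigl(\frac d{dt}-\beta(t)\Bigr)\langle x_t,y_t\rangle&=\langle b_0(t,\delta_{x_t})-\beta(t)x_t,y_t\rangle\\
&\qquad-\langle(x_t,a_t),\partial f(t,x_t,\delta_{x_t},a_t)\rangle+O(\fd\|z\|).
\end{split}
\end{equation*}
Multiply by $\exp(-\int_0^t\beta)$ and integrate. The hypotheses yield
$$
\|a\|_2^2\le C\epsilon\|z\|^2+C\fd\|z\|+C'_\epsilon,
$$
with $C$ independent of $\epsilon$. For $\epsilon$ small, we obtain $\|z\|\le C(1+\fd)$, so the game is non-resonant. This bound is uniform over the games $(b,\theta f+(1-\theta)\lambda|\alpha|^2,\theta g)$, $0\le\theta\le1$, which therefore have the same index. For $\theta=0$, the shooting map is the flow map of $\dot y=-b_1^\dagger y$, which is linear with positive determinant. By Lemma \ref{le:related} and excision, the index is $1$.

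(b) Let $\cK_\infty$ be built from $(F_\infty,G_\infty)$. It is completely continuous, odd and homogeneous, and it has no fixed point on the unit sphere. Hence $\|z-\cK_\infty(z)\|\ge c\|z\|$ for some $c>0$. Moreover, $\|\cK(z)-\cK_\infty(z)\|=o(\|z\|)$ and $\|z-\cK(z)\|\le(1+T)\fd(z)$. So the game is non-resonant and its index is the degree of $I-\cK_\infty$, which is odd by Borsuk's theorem. \hfill$\Box$

\section{\textbf{Games without Equilibrium}}
\label{se:converse}

The converse statements rely on the following topological fact, whose proof is deferred to the appendix.

\begin{lemma}
\label{le:hopf}
Let $E\ne\{0\}$ be a Euclidean space and let $S:E\to E$ be Lipschitz (resp.\ locally Lipschitz and proper). If $S$ is not essential, there is a bounded Lipschitz (resp.\ bounded locally Lipschitz) map $h:E\to E$ such that $S(\eta)\ne h(\eta)$ for all $\eta$.
\end{lemma}

In particular, (ii) implies (i) in Theorem \ref{th:lip}.

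\subsection{Prescribed Noise and Initial Point}
We prove that (iv) implies (i). Suppose that $S$ is not essential, and take $h$ from Lemma \ref{le:hopf}. In the game \eqref{eq:model}, replace $\Gamma$ by
$$
\Gamma'(\mu)=\Gamma(\mu)+\min\Bigl(1,\frac{W_2(\mu,\delta_{\overline\mu})}{|\sigma_\star|\sqrt T}\Bigr)\Bigl[\frac{x_\star}T+h\Bigl(-\frac{\overline\mu}T\Bigr)\Bigr],
$$
where $|\sigma_\star|$ is the Hilbert-Schmidt norm. The new game is Lipschitz and still has shooting map $S$. A solution for $(\sigma_\star,x_\star)$ would satisfy $Y_t=\Gamma'(\mu)$ and $X_T=x_\star-T\Gamma'(\mu)+\sigma_\star W_T$, where $\mu=\PP_{X_T}$. The minimum above then equals $1$. Taking expectations gives $S(-\overline\mu/T)=h(-\overline\mu/T)$, which is impossible. \hfill$\Box$

\subsection{Prescribed Coefficients at Dirac Masses}
The following result completes the proofs of Theorems \ref{th:lip} and \ref{th:gen}.

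\begin{proposition}
\label{pr:converse}
Assume that either (I) $\cG$ is Lipschitz and its shooting map is not essential, or (II) $\cG$ is non-resonant with index zero. Then there is an equivalent game $\cG'$, Lipschitz in case (I), which is not solvable for $\sigma=0$ and some $\xi$ taking two values.
\end{proposition}

\begin{proof}
\textit{First Step.} We bring the two cases into a common form. Let $\varrho=\delta_0$ in case (I). In case (II), let $\varrho$ be a probability measure with a smooth density supported in the unit ball of $\RR^d$. For $m\in\RR^d$, put
$$
\hat f(t,x,m,\alpha)=\int f(t,x,\delta_{m+v},\alpha)\,\varrho(dv),\qquad\hat g(x,m)=\int g(x,\delta_{m+v})\,\varrho(dv).
$$
With the drift $b$ and $m=\overline\mu$, these costs define a game. Let $\hat F$, $\hat G$, $\hat\cK$ and $\hat S$ be the associated maps. In case (I) they are those of $\cG$.

In case (II), \eqref{eq:holder} and the fact that the gradient of the density has zero integral give
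\begin{equation}
\label{eq:moll}
|\partial_m\partial\hat f|+|\partial_m\partial_x\hat g|\le C\sqrt{1+|x|+|\alpha|+|m|}.
\end{equation}
So $\hat F$, $\hat G$ and $\hat S$ are locally Lipschitz. By \eqref{eq:holder} again, $|\hat F-F|+|\hat G-G|\le C\sqrt{1+|z|}$. Hence the new game is non-resonant, and a linear homotopy from $\cK$ to $\hat\cK$ shows that its index is zero. Its path started from $(0,\eta)$ has defect $|\hat S(\eta)|$, so $\hat S$ is proper. By Lemma \ref{le:related} and excision, $\hat S$ has degree zero on large balls. In both cases, therefore, $\hat S$ is not essential.

\vspace{4pt}
\textit{Second Step.} We remove the directions on which the control has no effect. Let $\Phi_t$ be the matrix solution of $\dot\Phi_t=-b_1^\dagger(t)\Phi_t$, $\Phi_T=I$, and set
$$
V=\{v\in\RR^d:\ b_2^\dagger(t)\Phi_tv=0\text{ for a.e. }t\},\qquad E=V^\perp.
$$
Then $v\mapsto\|b_2^\dagger\Phi v\|_2$ is a norm on $E$. By \eqref{eq:foc}, if $(x,y)$ solves $\dot z=\hat F(t,z)$ and $v\in V$, then so does $(x,y+\Phi v)$.

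For $\eta\in E$, let $\bar S(\eta)$ be the orthogonal projection of $\hat S(\Phi_0\eta)$ on $E$, and let $v(\eta)=\bar S(\eta)-\hat S(\Phi_0\eta)\in V$. Then
$$
\hat S\bigl(\Phi_0(\eta+v(\eta)+v)\bigr)=\bar S(\eta)+v,\qquad\eta\in E,\ v\in V.
$$
So $\hat S$ is the product map $\bar S\times\mathrm{id}_V$ composed with a homeomorphism. If $\bar S$ were essential, or if $E=\{0\}$, the product formula for the degree would make $\hat S$ essential. Thus $E\ne\{0\}$ and $\bar S:E\to E$ is not essential. It is Lipschitz in case (I), and locally Lipschitz and proper in case (II). Lemma \ref{le:hopf} provides $h:E\to E$ with
\begin{equation}
\label{eq:nozero}
\bar S(\eta)\ne h(\eta)\quad\text{for all }\eta\in E.
\end{equation}
Let $K=1+\sup|h|$ and $\Sigma=\{\eta\in E:|\bar S(\eta)|\le K\}$. In case (II), $\Sigma$ is compact.

Let $(x^\eta,y^\eta)$ be the solution of $\dot z=\hat F(t,z)$ started from $(0,\Phi_0(\eta+v(\eta)))$. It satisfies $y^\eta_T=\hat G(x^\eta_T)+\bar S(\eta)$. Conversely, every solution with $x_0=0$ and $y_T-\hat G(x_T)\in E$ is of this form. From now on, $\Delta$ denotes differences between objects attached to two points $\eta,\eta'\in\Sigma$. Gronwall's lemma, forward and backward in time, gives
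\begin{equation}
\label{eq:gron}
\|\Delta x\|+|\Delta h|\le C|\Delta\eta|,\qquad|\Delta\eta|\le C\bigl(|\Delta x_T|+|\Delta\bar S|\bigr).
\end{equation}

\vspace{4pt}
\textit{Third Step.} We construct a convex function whose slope $p$ at the origin is amplified far away. Let $A\ge1$, to be chosen later. Fix a smooth function $\vartheta$ on $\RR^d$, equal to $1$ near $0$ and supported in the open unit ball. Let $r=c_1AK$, where $c_1\ge2$. Let $\psi$ be the convex function with $\psi(0)=0$ whose gradient is the projection on the closed ball of radius $r$. For $|p|\le K$, set
$$
\phi(x,p)=\psi(x)+\langle p,x\rangle\bigl[A-(A-1)\vartheta(x/r)\bigr].
$$
The Hessian of the second term is supported in $\{|x|<r\}$, where $\nabla^2\psi=I$. Its norm is at most $C_\vartheta AK/r$, which is at most $1$ for a suitable $c_1$ depending only on $\vartheta$. So $\phi(\cdot,p)$ is convex with a $2$-Lipschitz gradient, and
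\begin{equation}
\label{eq:phi}
\partial_x\phi(0,p)=p,\qquad\partial_x\phi(x,p)=\nabla\psi(x)+Ap\quad\text{for }|x|\ge r.
\end{equation}
Moreover, for fixed $A$, $\partial_x\phi$ is bounded and Lipschitz in $(x,p)$, and $|\phi|+|\partial_p\phi|=O(|x|)$.

Consider any game with the same $b_1$, $b_2$ and $\lambda$ as $\cG$, and with Lipschitz constants at most $c_L+2$ in (H.2). By Lemma \ref{le:frozen}, when $\sigma=0$ the forward component of any solution solves an ordinary differential equation with a uniformly Lipschitz vector field. So there is $C_0$, independent of $A$, such that any two of its trajectories $x,\zeta$ satisfy
\begin{equation}
\label{eq:apart}
|\zeta_0-x_0|\le C_0|\zeta_t-x_t|,\qquad0\le t\le T.
\end{equation}
Fix a point $\zeta_\star$ with $|\zeta_\star|=C_0r$.

\vspace{4pt}
\textit{Fourth Step.} For $\eta\in\Sigma$, consider the deterministic control problem started from $\zeta_\star$, with drift $b(t,\cdot,\delta_{x^\eta_t},\cdot)$, running cost $\hat f(t,\cdot,x^\eta_t,\cdot)$ and terminal cost
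$$
\hat g(\cdot,x^\eta_T)+\psi(\cdot-x^\eta_T)+A\langle\bar S(\eta),\cdot\rangle.
$$
Let $\zeta^\eta$, $\upsilon^\eta$ and $a^\eta$ be its optimal state, adjoint and control. We claim that, if $A$ is large enough,
\begin{equation}
\label{eq:read}
|\Delta\eta|\le C\bigl(|\Delta x_T|+|\Delta\zeta_T|\bigr),\qquad\eta,\eta'\in\Sigma.
\end{equation}

In this step, constants do not depend on $A$. Along $(\zeta^\eta,a^\eta)$, replacing $x^\eta$ by $x^{\eta'}$ changes $b_0$, $\partial\hat f$, $\partial_x\hat g$ and $\nabla\psi$ by at most
$$
\epsilon:=C\sqrt A\,|\Delta\eta|.
$$
In case (I) this follows from \eqref{eq:gron}. In case (II), the paths $x^\eta$ are uniformly bounded, while $\zeta_\star$ and the gradient of the total cost at the null control are $O(A)$. Hence $\|a^\eta\|_2\le CA$. It follows that $\|\zeta^\eta\|+\|\upsilon^\eta\|\le CA$, and then $\|a^\eta\|\le CA$ by \eqref{eq:foc}. The asserted bound now follows from \eqref{eq:moll} and \eqref{eq:gron}.

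Let $\tau=\|\Delta a\|_2$. The state equation, the adjoint equation and \eqref{eq:foc} give in turn the three parts of the estimate
$$
\|\Delta\zeta\|+\|\Delta\upsilon-A\,\Phi\,\Delta\bar S\|+\|b_2^\dagger\Delta\upsilon\|_2\le C(\tau+\epsilon).
$$
Thus $A\|b_2^\dagger\Phi\,\Delta\bar S\|_2\le C(\tau+\epsilon)$. Since $\Delta\bar S\in E$, we deduce that
$$
A|\Delta\bar S|+\|\Delta\upsilon\|\le C(\tau+\epsilon).
$$
The identity \eqref{eq:dual}, with $\Delta\zeta_0=0$, now gives $2\lambda\tau^2\le C(|\Delta\zeta_T|+\epsilon)(\tau+\epsilon)$. So $\tau\le C(|\Delta\zeta_T|+\epsilon)$, and
$$
|\Delta\bar S|\le CA^{-1}|\Delta\zeta_T|+CA^{-1/2}|\Delta\eta|.
$$
Inserting this into \eqref{eq:gron} proves \eqref{eq:read} for large $A$. We fix such an $A$.

\vspace{4pt}
\textit{Fifth Step.} We define $\cG'$. Write $[x,\zeta]=\frac23\delta_x+\frac13\delta_\zeta$. Any coupling of $[x,\zeta]$ and $[x',\zeta']$ gives mass at least $1/3$ to $(x,x')$. Comparing also the means, we get
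\begin{equation}
\label{eq:atoms}
|x-x'|+|\zeta-\zeta'|\le CW_2\bigl([x,\zeta],[x',\zeta']\bigr).
\end{equation}
By McShane's extension theorem, applied to each coordinate, there is a Lipschitz map $\fm:\cP_2\to\RR^d$ with $\fm([x,\zeta])=x$ for all $x,\zeta$. In particular $\fm(\delta_x)=x$. In the same way, \eqref{eq:gron}, \eqref{eq:read} and \eqref{eq:atoms} provide a Lipschitz map $\kappa:\cP_2\to E$ with
\begin{equation}
\label{eq:kappa}
\kappa\bigl([x^\eta_T,\zeta^\eta_T]\bigr)=h(\eta),\qquad\eta\in\Sigma.
\end{equation}
After projection on a ball, we may assume that $|\kappa|\le K$. Put $\chi(\mu)=\min(1,W_2(\mu,\delta_{\fm(\mu)}))$, and let $\cG'$ have the coefficients
\begin{equation*}
\begin{split}
b'(t,x,\mu,\alpha)&=b(t,x,\delta_{\fm(\mu)},\alpha),\\
f'(t,x,\mu,\alpha)&=\int f(t,x,\delta_{\fm(\mu)+\chi(\mu)v},\alpha)\,\varrho(dv),\\
g'(x,\mu)&=\int g(x,\delta_{\fm(\mu)+\chi(\mu)v})\,\varrho(dv)+\chi(\mu)\,\phi\bigl(x-\fm(\mu),\kappa(\mu)\bigr).
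\end{split}
\end{equation*}
The maps $\fm$, $\chi$ and $\kappa$ are Lipschitz, and the last two are bounded. By the properties of $\phi$, $\cG'$ satisfies (H.1--3), with the same $\lambda$ and with Lipschitz constants at most $c_L+2$ in (H.2). It is a Lipschitz game in case (I). It is equivalent to $\cG$ because $\chi$ vanishes at Dirac masses.

\vspace{4pt}
\textit{Sixth Step.} Suppose that $\cG'$ has a solution for $\sigma=0$ and $\PP_\xi=[0,\zeta_\star]$. By Lemma \ref{le:frozen}, $(X,Y)$ is a deterministic path $(x,y)$ on $\{\xi=0\}$ and a deterministic path $(\zeta,\upsilon)$ on $\{\xi=\zeta_\star\}$, and $Z=0$. So $\mu_t:=\PP_{X_t}=[x_t,\zeta_t]$. By \eqref{eq:apart}, $|\zeta_t-x_t|\ge r\ge2$. Therefore $\fm(\mu_t)=x_t$ and $\chi(\mu_t)=1$ for all $t$.

Let $p=\kappa(\mu_T)\in E$. The path $(x,y)$ solves $\dot z=\hat F(t,z)$, and $y_T=\hat G(x_T)+p$ by \eqref{eq:phi}. By the second step, $x=x^\eta$ for some $\eta\in E$ with $\bar S(\eta)=p$. As $|p|\le K$, we have $\eta\in\Sigma$. By \eqref{eq:phi} again, $(\zeta,\upsilon)$ solves the optimality system of the fourth step, so $\zeta=\zeta^\eta$. Now \eqref{eq:kappa} gives $p=h(\eta)$, in contradiction with \eqref{eq:nozero}.
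\end{proof}

\begin{remark}
The conditions of Theorems \ref{th:lip} and \ref{th:gen} are necessary for the solvability of a whole class of games. An individual game may be solvable without them. Two refinements are not settled here: the exact condition for resonant games which are not Lipschitz, and whether Proposition \ref{pr:converse} holds with a prescribed non-degenerate $\sigma$.
\end{remark}

\section{\textbf{Approximate Nash Equilibriums}}
\label{se:nash}

We finally check that the solutions found above serve their purpose in large games. Assume that $\xi\in L^q$ for some $q>4$. Take a solution of \eqref{eq:fbsde}, with flow $\mu$ and value function $u$, and put $a(t,x)=\hat\alpha(t,x,\mu_t,u(t,x))$. For independent copies $(\xi^i,W^i)$ of $(\xi,W)$, let $X^i_0=\xi^i$ and
$$
dX^i_t=b(t,X^i_t,\mu^N_t,\alpha^i_t)dt+\sigma dW^i_t,\qquad\alpha^i_t=a(t,X^i_t),\qquad\mu^N_t=\frac1N\sum_{j=1}^N\delta_{X^j_t}.
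$$
Player $i$ pays $\EE[g(X^i_T,\mu^N_T)+\int_0^Tf(t,X^i_t,\mu^N_t,\alpha^i_t)dt]$. As in \cite[Section 4]{CD}, a player may deviate to any square integrable control which is progressively measurable for the joint filtration, while the others keep the processes $\alpha^j$. Set $r_N=N^{-2/\max(d,4)}(1+\mathbf 1_{\{d=4\}}\log N)$.

\begin{theorem}
For $N$ large, no player can lower her cost by more than $C\sqrt{r_N}$. If the game is Lipschitz, no player can lower it by more than $Cr_N$.
\end{theorem}

The rate in \cite[Theorem 3]{CD} is $N^{-1/(d+4)}$. With the estimates of \cite{FG}, the method used there gives $\sqrt{r_N}$; see \cite[Chapter 6]{CD2}. Errors of second order were obtained for linear-quadratic games in \cite{HY}.

\begin{proof}
By \cite[Theorem 1]{FG}, the empirical measure of $N$ independent samples from a law with bounded moment of order $q>4$ is at mean squared $W_2$-distance $O(r_N)$ from that law. Let $(\bar X^i,\bar Y^i)$ be the copy of the solution driven by $(\xi^i,W^i)$. As $a$ and $b$ are Lipschitz, Sznitman's coupling argument \cite{Sznitman} gives
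\begin{equation}
\label{eq:chaos}
\EE\|X^1-\bar X^1\|^2+\sup_t\EE\,W_2^2(\mu^N_t,\mu_t)\le Cr_N.
\end{equation}

Let player $1$ use $\alpha^1+\beta$, and put $\tau^2=\EE\|\beta\|_2^2$. Denote the new states by $U^j$ and their empirical measure by $\nu^N$. Let $\dot\ell=b_1\ell+b_2\beta$, $\ell_0=0$. The process $D=U^j-X^j-\mathbf 1_{\{j=1\}}\ell$ does not depend on $j$, and it satisfies
$$
\dot D_t=b_1D_t+b_0(t,\nu^N_t)-b_0(t,\mu^N_t),\qquad W_2(\nu^N_t,\mu^N_t)\le|D_t|+N^{-1/2}|\ell_t|.
$$
Hence $\|D\|+\sup_tW_2(\nu^N_t,\mu^N_t)\le CN^{-1/2}\|\ell\|$. By (H.3), replacing $(U^1,\nu^N)$ by $(X^1+\ell,\mu^N)$ changes the cost of player $1$ by at most $CN^{-1/2}\tau(1+\tau)$. By (H.2), the resulting quantity exceeds her original cost by at least
$$
\lambda\tau^2+\EE\Bigl[\langle\partial_xg(X^1_T,\mu^N_T),\ell_T\rangle+\int_0^T\langle\partial f(t,X^1_t,\mu^N_t,\alpha^1_t),(\ell_t,\beta_t)\rangle\,dt\Bigr].
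$$
If the gradients are evaluated at $(\bar X^1_t,\mu_t,a(t,\bar X^1_t))$ instead, this expectation vanishes, by It\^o's formula for $\langle\ell,\bar Y^1\rangle$ and \eqref{eq:foc}. Let $s_N$ be the $L^2$ distance between the two sets of gradients. By \eqref{eq:chaos}, $s_N^2\le Cr_N$ in a Lipschitz game. In general, \eqref{eq:holder} and the Cauchy-Schwarz inequality give $s_N^2\le C\sqrt{r_N}$. The gain of player $1$ is at most
$$
C(s_N+N^{-1/2})\tau-(\lambda-CN^{-1/2})\tau^2,
$$
which is bounded by $C(s_N^2+N^{-1})$ for large $N$.
\end{proof}

\section{\textbf{Appendix: Proof of Lemma \ref{le:hopf}}}

Identify $E$ with $\RR^n$. Choose $K$ such that $\deg(S,U,0)=0$ for every bounded open $U$ with $|S|\ge K$ on $\partial U$.

\vspace{4pt}
\textit{First Step.} We construct a constant $K_1$ and a continuous map $\fn:\RR^n\to\mathbb S^{n-1}$ which equals $S/|S|$ on $\{|S|>K_1\}$. If $n=1$, then $S$ cannot take both a value $\ge K$ and a value $\le-K$, so a constant $\fn$ will do.

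Let $n\ge2$. Call a closed cube of the unit lattice \emph{marked} if it meets $\{|S|\le K\}$. Since $S$ is Lipschitz or proper, $|S|$ is bounded by some $K_1$ on the union of the marked cubes. Put $\fn=S/|S|$ on the unmarked cubes. As $\mathbb S^{n-1}$ is $(n-2)$-connected, $\fn$ extends continuously to all the faces of dimension at most $n-1$. For a marked cube $Q$, let $c_Q$ be the degree of $\fn$ on $\partial Q$.

Join two marked cubes if they share a facet. Given a finite connected component of this graph, let $U$ be the interior of the union of its cubes. Then $\partial U$ consists of facets of unmarked cubes, so $|S|>K$ there. By additivity of the degree, the sum of the $c_Q$ over the component equals $\deg(S,U,0)=0$.

Since $\pi_{n-1}(\mathbb S^{n-1})=\mathbb Z$, we can transfer any integer amount of degree between two adjacent marked cubes by changing $\fn$ in the relative interior of their common facet. Choose a rooted spanning tree of each component. Across each edge which leads to a finite subtree, transfer the total degree of this subtree towards the root. This cancels the degree of every cube with finitely many descendants, including the root of a finite component. Each remaining cube has a child with infinitely many descendants. Take these cubes in order of increasing distance to the root, and pass the current degree of each to such a child.

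Every facet is changed at most once, and in the end all the $c_Q$ vanish. By Hopf's theorem, a map from $\partial Q$ to $\mathbb S^{n-1}$ of degree zero extends continuously to $Q$. This defines $\fn$ on $\RR^n$. It is continuous because the family of cubes is locally finite.

\vspace{4pt}
\textit{Second Step.} Let $e$ range over the $2n$ vectors $\pm e_1,\dots,\pm e_n$, and set
$$
h_0(\eta)=\sum_e\min\Bigl(1,\operatorname{dist}\bigl(\eta,\{\langle\fn,e\rangle\le0\}\bigr)\Bigr)\,e,
$$
the distance to the empty set being infinite. The map $h_0$ is bounded and Lipschitz. The coefficient of $e$ is positive exactly where $\langle\fn,e\rangle>0$, so $\langle h_0,\fn\rangle>0$ everywhere. Let $\pi$ be the projection on the closed ball of radius $K_1$, and put $h=\pi\circ S-h_0$. This map is bounded and has the required regularity. Finally,
$$
\langle S-h,\fn\rangle=(|S|-K_1)_++\langle h_0,\fn\rangle>0,
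$$
so $S-h$ never vanishes. \hfill$\Box$

\end{document}
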